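\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\W{\mathcal{W}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}

\begin{document}

\title{Robust Adaptive Model Predictive Control:\\ Optimal Convergence Rates for Fixed Complexity Parameter Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear systems with unknown parameters and bounded disturbances, a set membership estimator is proposed whose memory and computation per step do not grow with time. Its parameter sets are nested polytopes with fixed facet normals, and they always contain the true parameter vector. If the regressor is persistently exciting and the disturbance density is bounded below on a known convex body, each facet is shown to converge at the rate $1/t$. The previous guarantee for sets of fixed complexity has an exponent inversely proportional to the length of the excitation window. An example with $p$ parameters shows that the new bound is asymptotically optimal up to an absolute constant, and that the usual block recursive update converges no faster than $t^{-2/(p+2)}$ for any fixed window length. We also determine the dimension dependence of the exact membership set for well conditioned regressors, and we treat inexact disturbance bounds.

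\noindent\textbf{keywords:} Adaptive control, Set membership identification, Persistent excitation, Projection methods, Convergence rates
\end{abstract}

\section{Introduction}

Robust adaptive Model Predictive Control (MPC) enforces constraints for every model in a parameter set that is updated as measurements arrive \cite{LCA,LCK}. The size of this set determines how conservative the controller is, and the number of its facets determines the size of the online optimization. The set of all parameters consistent with the data, called the minimal set, can acquire new facets at every step. It is therefore usual to replace it by a polytope with fixed facet normals, updated from a finite window of recent data \cite{Chisci,LCK,LC,BC}. This raises the question of how much accuracy must be given up in return for fixed complexity.

The minimal set has been studied extensively. Bai et al.~\cite{Bai} prove that it converges to a point if the disturbance bound is tight and the regressor is persistently exciting (PE), and Ak\c{c}ay~\cite{Akcay} bounds its size. For regression with uniform noise, Powell and Whitehouse~\cite{PW} and Yi and Neykov~\cite{YN} obtain error bounds of order $1/t$ with explicit dependence on dimension. These results do not cover regressors generated by feedback. Li et al.~\cite{Li} allow feedback and, for box-bounded disturbances, bound the diameter by $\tilde O(n_x^{3/2}n_z^2/t)$, where $n_x$ is the number of states and $n_z$ the number of states and inputs. They leave the correct dimension dependence open. Xu and Li~\cite{XL} consider general convex disturbance sets, but their rate for a Euclidean ball is $\tilde O(t^{-2/(n_x+1)})$. Zeng et al.~\cite{Zeng} show that the order $1/t$ cannot be improved in general.

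Much less is known about estimates of fixed complexity. Lu, Cannon and Koksal-Rivet~\cite[Sec.~5.2]{LCK} bound the probability that a parameter vector with error at least $\epsilon$ along a facet normal remains in the estimate at time $t$ by
\begin{equation}\label{eq:old}
\Bigl\{1-\bigl[p_w\bigl(\epsilon\beta/(N_u\tau)\bigr)\bigr]^{N_u}\Bigr\}^{\lfloor t/N_u\rfloor}.
\end{equation}
Here $N_u$ is the PE window, $\beta$ and $\tau$ are bounds on the regressor, and $p_w(\epsilon)$ is a lower bound on the probability that the disturbance falls within $\epsilon$ of a given boundary point. The power $N_u$ appears because all the disturbances in one window are required to be near the boundary. For disturbances uniform on a box, (\ref{eq:old}) gives the rate $t^{-1/(n_xN_u)}$. Lu and Cannon~\cite{LC} consider a weaker PE condition without deriving a rate. Li, Shi and Shi~\cite{LSS} retain only data that pass a geometric test and prove that the volume of the resulting set converges to zero, but they do not fix the number of facets. Convergence rates for computationally efficient set estimates are left open in \cite{Li,XL,Musavi}.

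In this paper we show that fixed complexity need not reduce the rate of convergence. We keep the polytope of \cite{LCK} and change the way its facets are moved. The main result, Theorem~\ref{thm:main}, removes the power $N_u$ from (\ref{eq:old}). It gives the rate $1/t$, with no logarithmic factor, for every disturbance whose density is bounded below on a convex body, and its constant depends on the regressor only through its PE bounds. Theorem~\ref{thm:example} shows that this bound is attained up to an absolute constant, and that no improved analysis of the update in \cite{LCK} could give it. For the minimal set we obtain matching upper and lower bounds of order $n_x^{1/2}n_z/t$ when the regressor is well conditioned.

The estimator is built from the relaxation method for linear inequalities \cite{Agmon,MS}. Rangan and Goyal~\cite{RG} use this method to obtain fast point estimates under bounded noise, and Renegar and Zhou~\cite{RZ} study hitting times of related iterations for stochastic feasibility problems. A point estimate, however, carries no guaranteed error bound. Our contribution is to obtain such bounds by starting copies of the iteration at deliberately wrong parameter values and observing their return.

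Section~\ref{sec:problem} states the assumptions and Section~\ref{sec:alg} describes the estimator. Section~\ref{sec:conv} derives convergence rates for minimal and fixed complexity sets. Section~\ref{sec:example} compares the estimators on an example that can be analysed exactly.

\textit{Notation:} $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, $\B$ is the closed unit ball and $\oplus$ is Minkowski addition. The $i$th element of a vector $a$ is $[a]_i$. The Euclidean projection onto $\W$ is $P_\W$, and $\dist(\cdot,\W)$ is the distance to $\W$. The symbol $C$ denotes an absolute constant whose value may change between occurrences, and $\tilde O$ hides logarithmic factors.

\section{Problem formulation and preliminaries}\label{sec:problem}

Consider the system
\[
x_{t+1}=A(\theta^\ast)x_t+B(\theta^\ast)u_t+w_t,\qquad (A(\theta),B(\theta))=(A_0,B_0)+\sum_{i=1}^p(A_i,B_i)[\theta]_i,
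\]
with measured state $x_t\in\RR^{n_x}$, input $u_t\in\RR^{n_u}$, known matrices $A_i,B_i$ and unknown $\theta^\ast\in\RR^p$. Setting $y_t=x_{t+1}-A_0x_t-B_0u_t$ and $D_t=[A_1x_t+B_1u_t\ \cdots\ A_px_t+B_pu_t]$ gives
\begin{equation}\label{eq:model}
y_t=D_t\theta^\ast+w_t .
\end{equation}
The input may be generated by any causal, possibly randomized, control law. Thus $(x_t,u_t)$ is adapted to a filtration $\{\F_t\}$, and we write $\EE_t$ and $\PP_t$ for conditional expectation and probability given $\F_t$.

\begin{assumption}[Prior bounds]\label{ass:prior}
The disturbance $w_t$ lies in a known compact convex set $\W$. The vector $\theta^\ast$ lies in a known polytope $\Theta_0=\{\theta:M_\Theta\theta\le\mu_0\}$ of diameter at most $R>0$. The rows $m_1^\top,\dots,m_r^\top$ of $M_\Theta$ have unit length.
\end{assumption}

The unfalsified sets and their intersections are
\[
\Delta_{t+1}=\{\theta:y_t-D_t\theta\in\W\},\qquad \Gamma_t=\bigcap_{j=1}^t\Delta_j .
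\]
These sets are convex and contain $\theta^\ast$. The minimal set is $\Gamma_t\cap\Theta_0$, and it must be contained in any estimate that is guaranteed to include $\theta^\ast$. A fixed complexity estimate has the form $\Theta_t=\{\theta:M_\Theta\theta\le\mu_t\}$. We measure the size of a set $\Theta$ by
\[
\E_i(\Theta)=\sup_{\theta\in\Theta}m_i^\top(\theta-\theta^\ast),\qquad \rad(\Theta)=\sup_{\theta\in\Theta}\|\theta-\theta^\ast\| .
\]

\begin{assumption}[Persistent excitation]\label{ass:pe}
There are $\tau,\beta>0$ and an integer $N_u\ge1$ such that, for all $t$,
\[
\|D_t\|\le\tau,\qquad \EE_t\sum_{j=t}^{t+N_u-1}D_j^\top D_j\succeq\beta I .
\]
\end{assumption}

In \cite{LCK} this inequality is required without the expectation. Conditions in expectation, and control laws that satisfy them, are discussed in \cite{LC}. We define the average excitation $\sigma$ and the condition number $\kappa$ by
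\[
\sigma=\sqrt{\beta/N_u},\qquad \kappa=\tau/\sigma\ge1 .
\]

\begin{assumption}[Tightness of the disturbance bound]\label{ass:tight}
There is a nondecreasing function $q:[0,\infty)\to[0,1]$ such that, for all $t$, the conditional distribution of $w_t$ satisfies
\[
\EE_t\,\dist(w_t+v,\W)^2\ge\|v\|^2q(\|v\|)\qquad\forall v\in\RR^{n_x}.
\]
\end{assumption}

For $w\in\W$, the function $\alpha\mapsto\dist(w+\alpha v,\W)$ is convex and vanishes at $0$. Hence
\begin{equation}\label{eq:mono}
\dist(w+\alpha v,\W)/\alpha\ \text{ is nondecreasing in $\alpha>0$ and is at most }\|v\| .
\end{equation}
Part (a) of the next lemma shows that Assumption~\ref{ass:tight} covers both the tight ($\rho=0$) and the inexact ($\rho>0$) disturbance bounds of \cite{LCK}.

\begin{lemma}\label{lem:q}
(a) Let $\Omega$ be compact with $\Omega\subseteq\W\subseteq\Omega\oplus\rho\B$. Suppose $\PP_t\{\|w_t-w^0\|<\epsilon\}\ge p_w(\epsilon)$ for all $w^0\in\partial\Omega$ and $\epsilon>0$, with $p_w$ nondecreasing. Then Assumption~\ref{ass:tight} holds with $q(s)=\frac14p_w(s/2-\rho)$ for $s>2\rho$ and $q(s)=0$ otherwise.

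(b) Let $\W$ have diameter $d$ and contain a ball of radius $b>0$. Suppose the conditional density of $w_t$ is at least $f/\vol(\W)$ on $\W$. Then Assumption~\ref{ass:tight} holds with $q(s)=fb^2\min\{s,d\}/(32n_x^2d^3)$.
\end{lemma}

\begin{proof}
Let $s=\|v\|>0$. For (a), let $\hat w$ maximize $v^\top w$ over $\W$, and let $w^0$ be a nearest point of $\Omega$ to $\hat w$. Then $w^0\in\partial\Omega$, $\|\hat w-w^0\|\le\rho$, and
\[
\dist(w_t+v,\W)\ge v^\top(w_t+v-\hat w)/s\ge s-\rho-\|w_t-w^0\| .
\]
For $s>2\rho$ this exceeds $s/2$ with conditional probability at least $p_w(s/2-\rho)$.

For (b), we may take $s\le d$ by (\ref{eq:mono}). Translation by $v$ moves a length $\min\{l,s\}\ge ls/d$ of each parallel chord of length $l$ out of $\W$. Thus $\vol((\W+v)\setminus\W)\ge\vol(\W)s/d$. Put $\eta=sb/(4n_xd)$. The set $\W\oplus\eta\B$ lies in the dilation of $\W$ by the factor $1+\eta/b$ about the centre of the inscribed ball. Its volume therefore exceeds $\vol(\W)$ by at most $(e^{s/(4d)}-1)\vol(\W)\le\vol(\W)s/(2d)$. It follows that $\dist(w_t+v,\W)>\eta$ with conditional probability at least $fs/(2d)$, which gives the stated $q$.
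\end{proof}

\section{Set-based parameter estimation}\label{sec:alg}

This section defines a projection step for point estimates and uses it to construct bounds on the minimal set. The results are deterministic and need only Assumption~\ref{ass:prior}.

\subsection{Projection of point estimates}

For $z\in\RR^p$, let $g=y_t-D_tz-P_\W(y_t-D_tz)$. Define $\Pi_t(z)=z$ if $g=0$, and otherwise
\[
\Pi_t(z)=z+\frac{\|g\|^2}{\|D_t^\top g\|^2}\,D_t^\top g .
\]
The following property of this step is classical \cite{Agmon,MS}.

\begin{lemma}\label{lem:proj}
The map $\Pi_t$ is well defined, and for all $z\in\RR^p$ and $\theta\in\Delta_{t+1}$,
\begin{align}
\|\Pi_t(z)-\theta\|^2&\le\|z-\theta\|^2-\|\Pi_t(z)-z\|^2,\label{eq:fejer}\\
\|D_t\|\,\|\Pi_t(z)-z\|&\ge\dist\bigl(w_t-D_t(z-\theta^\ast),\W\bigr).\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
Both claims are trivial if $g=0$, so let $g\ne0$. Since $y_t-D_t\theta\in\W$, we have $g^\top\bigl(y_t-D_t\theta-P_\W(y_t-D_tz)\bigr)\le0$. Equivalently,
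\[
g^\top D_t(\theta-z)\ge\|g\|^2 .
\]
Taking $\theta=\theta^\ast$ shows that $D_t^\top g\neq0$. The point $\Pi_t(z)$ is the projection of $z$ onto the half-space defined by this inequality, which gives (\ref{eq:fejer}). The length of the step is $\|g\|^2/\|D_t^\top g\|\ge\|g\|/\|D_t\|$, and $\|g\|$ is the right-hand side of (\ref{eq:step}).
\end{proof}

\subsection{Linear bounds from returning probes}

Suppose $z'$ is obtained from $z$ by applying some of the maps $\Pi_0,\dots,\Pi_{t-1}$. Then $\|z'-\theta\|\le\|z-\theta\|$ for all $\theta\in\Gamma_t$ by (\ref{eq:fejer}). Expanding both sides about any point $c$ gives
\begin{equation}\label{eq:cert}
(z-c)^\top(\theta-c)\le\tfrac12\|z-c\|^2+(z'-c)^\top(\theta-c)\qquad\forall\theta\in\Gamma_t .
\end{equation}
We call $z$ a probe and $c$ its anchor. If the probe returns close to the anchor, then (\ref{eq:cert}) bounds $\Gamma_t$ in the direction $z-c$, apart from an error term in the direction $z'-c$. This term can be bounded in turn by launching the probe again along $z'-c$. The observations that move the probe may be arbitrarily far apart in time, and none of them needs to be stored.

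\subsection{Proposed algorithm}\label{sec:proposed}

The estimator keeps one point estimate $\hat\theta_t$. For each row $i$ of $M_\Theta$ it also keeps a level $\ell$, an anchor $c$, two probes $z^\pm$ and two counters $k^\pm$; we omit the index $i$ from these variables. To \emph{start a trial} for row $i$ means to set
\[
L=2^{-\ell}R,\qquad c=\text{the latest point estimate},\qquad z^\pm=c\pm Lm_i,\qquad k^\pm=0 .
\]

\noindent\textbf{Offline:} Choose $\hat\theta_0\in\Theta_0$. For each row, set $\ell=1$ and start a trial.

\noindent\textbf{Online:} When $x_{t+1}$ is measured, set $\hat\theta_{t+1}=\Pi_t(\hat\theta_t)$ and $\mu_{t+1}=\mu_t$. Then, for each row $i$:
\begin{enumerate}
\item For each of the pairs $(z,k)=(z^+,k^+),(z^-,k^-)$ with $k<\ell$, replace $z$ by $\Pi_t(z)$. If now $\|z-c\|\le2^kL/4$, replace $z$ by $c+8(z-c)$ and increase $k$ by one.
\item If $k^+=k^-=\ell$, then level $\ell$ is \emph{complete}. Set $[\mu_{t+1}]_i=\min\{[\mu_t]_i,\ m_i^\top c+2L\}$, increase $\ell$ by one and start a trial.
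\item Otherwise, if $\|\hat\theta_{t+1}-c\|>L/16$, abandon the trial and start another at the same level.
\end{enumerate}
We refer to the period during which a probe's counter equals $k$ as round $k$ of that probe.

\begin{proposition}\label{prop:valid}
Under Assumption~\ref{ass:prior}, $\theta^\ast\in\Gamma_t\cap\Theta_0\subseteq\Theta_t\subseteq\Theta_{t-1}$ for all $t\ge1$. If row $i$ has completed level $\ell$ by time $t$, then $\E_i(\Theta_t)\le4\cdot2^{-\ell}R$.
\end{proposition}

\begin{proof}
The sets are nested because $\mu_t$ is nonincreasing. Suppose a trial completes level $\ell$ at time $t$, and let $\theta\in\Gamma_t\cap\Theta_0$. The anchor is an earlier point estimate, so (\ref{eq:fejer}) gives $\|\theta-c\|\le\|\theta-\hat\theta_0\|\le R$.

Fix one probe and let $v_k$ be the value of $z-c$ when its counter is set to $k$. By Step 1, $\|v_k\|\le2^kL$, and round $k$ takes the probe from $c+v_k$ to $c+v_{k+1}/8$. Hence (\ref{eq:cert}) gives
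\[
v_k^\top(\theta-c)\le\tfrac12\,4^kL^2+\tfrac18\,v_{k+1}^\top(\theta-c),\qquad 0\le k<\ell .
\]
Multiplying by $8^{-k}$ and summing, we obtain
\[
v_0^\top(\theta-c)\le\tfrac12L^2\sum_{k=0}^{\ell-1}2^{-k}+8^{-\ell}\,2^\ell LR\le L^2+4^{-\ell}LR\le2L^2 .
\]
The two probes have $v_0=\pm Lm_i$, so $|m_i^\top(\theta-c)|\le2L$. Step 2 therefore removes no point of $\Gamma_t\cap\Theta_0$, and the inclusions follow by induction. Taking $\theta=\theta^\ast$ gives $[\mu_t]_i\le m_i^\top c+2L\le m_i^\top\theta^\ast+4L$.
\end{proof}

\begin{remark}
The estimator stores $O(rp)$ numbers, which is the order of the size of $M_\Theta$. Each step evaluates $\Pi_t$ at no more than $2r+1$ points. No knowledge of $\tau$, $\beta$, $N_u$ or $q$ is needed.
\end{remark}

\begin{remark}\label{rem:combine}
The recursive feasibility and stability arguments of \cite[Sec.~4]{LCK} use the set update only through $\theta^\ast\in\Theta_t\subseteq\Theta_{t-1}$. The estimator can therefore be used in that controller without other changes. One can also run the update of \cite{LCK} in parallel and take the elementwise minimum of the two vectors $\mu_t$. This preserves Proposition~\ref{prop:valid} and the upper bounds below, and gives a set that is never larger than the set of \cite{LCK} for the same data.
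\end{remark}

\section{Convergence of the estimated parameter set}\label{sec:conv}

We first bound the time taken by a probe to approach $\theta^\ast$. We then consider the minimal set, the fixed complexity set and inexact disturbance bounds in turn.

\subsection{Return times}

With the convention $1/0=\infty$, define the nonincreasing function
\[
h(s)=\kappa^2\Bigl(N_u^2+\frac1{q(\sigma s/2)}\Bigr)\ge1 .
\]

\begin{lemma}\label{lem:return}
Let Assumptions~\ref{ass:prior}--\ref{ass:tight} hold, let $s>0$ and $n\ge1$, and let $T_0$ be a finite stopping time. Suppose $z_{T_0}$ is $\F_{T_0}$-measurable, $\|z_{T_0}-\theta^\ast\|\le2^ns$, and $z_{t+1}=\Pi_t(z_t)$ for $t\ge T_0$. Then the first time $T\ge T_0$ at which $\|z_T-\theta^\ast\|\le s$ satisfies
\[
\EE_{T_0}[T-T_0]\le16\sum_{j=0}^{n-1}h(2^js).
\]
\end{lemma}

\begin{proof}
It suffices to treat $n=1$, since the general case follows by halving the distance $n$ times. We may assume $h(s)<\infty$ and, by conditioning on its value, that $T_0$ is deterministic. Write $\tilde z_t=z_t-\theta^\ast$. By (\ref{eq:fejer}), $\|\tilde z_t\|$ is nonincreasing.

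Fix $t\ge T_0$, let all sums run over $t\le j<t+N_u$, and put
\[
X_t=\sum_j\|z_{j+1}-z_j\|^2\le\|\tilde z_t\|^2-\|\tilde z_{t+N_u}\|^2 .
\]
Let $b=\sigma s/2$. Since $q$ is nondecreasing, $\xi^2q(\xi)\ge q(b)(\xi^2-b^2)$ for all $\xi\ge0$. The vector $D_j\tilde z_j$ is $\F_j$-measurable, so (\ref{eq:step}) and Assumption~\ref{ass:tight} give
\begin{equation}\label{eq:drift1}
\tau^2\,\EE_tX_t\ge q(b)\Bigl(\EE_t\sum_j\|D_j\tilde z_j\|^2-N_ub^2\Bigr).
\end{equation}
The Cauchy--Schwarz inequality gives $\|\tilde z_j-\tilde z_t\|^2\le N_uX_t$, and hence
\[
\|D_j\tilde z_j\|^2\ge\tfrac12\|D_j\tilde z_t\|^2-\tau^2N_uX_t .
\]
Substituting this in (\ref{eq:drift1}), and using Assumption~\ref{ass:pe} and $N_ub^2=\beta s^2/4$, we find
\[
\tau^2\bigl(1+q(b)N_u^2\bigr)\EE_tX_t\ge q(b)\bigl(\tfrac12\beta\|\tilde z_t\|^2-\tfrac14\beta s^2\bigr).
\]
Since $\beta/\tau^2=N_u/\kappa^2$, it follows that
\begin{equation}\label{eq:drift2}
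\EE_tX_t\ge\frac{N_us^2}{4h(s)}\qquad\text{whenever }\|\tilde z_t\|>s .
\end{equation}
Let $Z$ be the number of times $t\in\{T_0,T_0+N_u,T_0+2N_u,\dots\}$ at which $\|\tilde z_t\|>s$. The sum of $X_t$ over this grid is at most $\|\tilde z_{T_0}\|^2\le4s^2$. Therefore (\ref{eq:drift2}) implies $N_u\EE_{T_0}Z\le16h(s)$, and the result follows from $T-T_0\le N_uZ$.
\end{proof}

\subsection{Minimal parameter set}

In this subsection only, Assumption~\ref{ass:pe} is replaced by the small-ball condition used in \cite{Li,XL}.

\begin{assumption}[Small-ball condition]\label{ass:sb}
There are $\tau,\sigma_0,\pi_0>0$ such that $\|D_t\|\le\tau$ and $\PP_t\{\|D_{t+1}v\|\ge\sigma_0\|v\|\}\ge\pi_0$ for all $t$ and all $v\in\RR^p$.
\end{assumption}

This implies Assumption~\ref{ass:pe} with $N_u=2$ and $\beta=\pi_0\sigma_0^2$. As in \cite{Li}, we cover a sphere around $\theta^\ast$ by finitely many balls. Here a probe is used to exclude each ball, and this allows a much coarser covering.

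\begin{theorem}\label{thm:min}
Let Assumptions~\ref{ass:prior}, \ref{ass:tight} and \ref{ass:sb} hold, and let $\chi=\max\{1,\tau/(\sigma_0\sqrt p)\}$. Then, for all $\epsilon>0$ and $t\geq1$,
\[
\PP\{\rad(\Gamma_t)>\epsilon\}\le(5e\chi)^p\exp\bigl(-\tfrac12\pi_0\lfloor t/2\rfloor\,q(\sigma_0\epsilon/2)\bigr).
\]
\end{theorem}

\begin{proof}
Put $\eta=1/(2\chi)$, $b=\sigma_0\epsilon/2$ and $n=\lfloor t/2\rfloor$. If $\rad(\Gamma_t)>\epsilon$, then by convexity $\Gamma_t$ meets the sphere of radius $\epsilon$ about $\theta^\ast$. This sphere has an $\eta\epsilon$-net with at most $(1+2/\eta)^p\le(5\chi)^p$ points.

For a net point $z_0$, define $z_{k+1}=\Pi_{2k+1}(z_k)$ for $0\le k<n$, so that $z_k$ is $\F_{2k}$-measurable. Set $Y_k=1$ if $\|z_k-\theta^\ast\|<\epsilon/2$, and otherwise
\[
Y_k=\min\bigl\{1,\ b^{-2}\dist\bigl(w_{2k+1}-D_{2k+1}(z_k-\theta^\ast),\W\bigr)^2\bigr\}.
\]
In the second case $\|D_{2k+1}(z_k-\theta^\ast)\|\ge b$ with probability at least $\pi_0$ given $\F_{2k}$. On that event, shortening this vector to length $b$ and using (\ref{eq:mono}) and Assumption~\ref{ass:tight} gives $\EE_{2k+1}Y_k\ge q(b)$. Thus $\EE_{2k}Y_k\ge\pi_0q(b)$ in both cases. Since $e^{-y}\le1-y/2$ on $[0,1]$, successive conditioning and Markov's inequality yield
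\begin{equation}\label{eq:laplace}
\PP\Bigl\{\sum_{k<n}Y_k\le p\Bigr\}\le\exp\bigl(p-\tfrac12n\pi_0q(b)\bigr).
\end{equation}

Now suppose that some $\theta\in\Gamma_t$ on the sphere has $\|\theta-z_0\|\le\eta\epsilon$. By (\ref{eq:fejer}), every $z_k$ is within $\eta\epsilon\le\epsilon/2$ of $\theta$, and $\sum_k\|z_{k+1}-z_k\|^2\le\eta^2\epsilon^2$. In particular $\|z_k-\theta^\ast\|\ge\epsilon/2$ for all $k$, so (\ref{eq:step}) gives $\sum_kY_k\le\tau^2\eta^2\epsilon^2/b^2\le p$. Summing (\ref{eq:laplace}) over the net completes the proof.
\end{proof}

Consider the model of \cite{Li}, in which every element of $[A\ B]$ is a parameter and $\W$ is a box. The norm on parameters is then the Frobenius norm. Let $\phi_t=(x_t,u_t)\in\RR^{n_z}$.

\begin{corollary}\label{cor:min}
For this model, suppose that $\phi_t^\top$ satisfies Assumption~\ref{ass:sb} and that each element of $w_t$ satisfies Assumption~\ref{ass:tight} with $q(s)=\min\{as,q_0\}$, where $a,q_0>0$. For $\delta\in(0,1)$ let $\Lambda=n_z\ln(5e\chi)+\ln(n_x/\delta)$, where $\chi=\max\{1,\tau/(\sigma_0\sqrt{n_z})\}$. If $t\ge6\Lambda/(\pi_0q_0)$, then with probability at least $1-\delta$,
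\[
\rad(\Gamma_t)\le\frac{12\sqrt{n_x}\,\Lambda}{a\pi_0\sigma_0\,t}.
\]
\end{corollary}

\begin{proof}
The set $\Gamma_t$ is a product of $n_x$ sets, one for each row of $[A\ B]$. Apply Theorem~\ref{thm:min} to each row with $p=n_z$ and $\epsilon=12\Lambda/(a\pi_0\sigma_0t)$. Since $\lfloor t/2\rfloor\ge t/3$, each row has radius greater than $\epsilon$ with probability at most $\delta/n_x$.
\end{proof}

This improves the bound of \cite{Li} by the factor $n_xn_z$ and removes its logarithms in $t$. The next result shows that the dimension dependence is sharp when $\tau/(\sigma_0\sqrt{n_z})$ and $1/\pi_0$ are bounded.

\begin{proposition}\label{prop:lower}
For the same model, let $w_t$ be uniform on $\W=[-1,1]^{n_x}$ and let $\|\phi_t\|\le\tau$. For every control law and every $t\ge1$, with probability at least $1/2$,
\[
\rad(\Gamma_t)\ge\frac{\sqrt{n_x}\,n_z^{3/2}}{C\tau t}.
\]
\end{proposition}

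\begin{proof}
The variables $s_{jl}=1-|[w_j]_l|$ are uniform on $[0,1]$. Define
\[
K_l=\{v\in\RR^{n_z}:|\phi_j^\top v|\le s_{jl},\ 0\le j<t\},\qquad \varrho_l=\sup_{v\in K_l}\|v\| .
\]
Adding an element of $K_l$ to row $l$ of $\theta^\ast$, for each $l$, gives a point of $\Gamma_t$. Hence $\rad(\Gamma_t)^2\ge\sum_l\varrho_l^2$.

Let $\gamma$ be the Gaussian measure on $\RR^{n_z}$ with mean zero and covariance $\alpha^2I$, where $\alpha=n_z/(\tau t)$. Let $G(x)$ be the probability that a standard normal variable lies in $[-x,x]$. \v{S}id\'ak's inequality \cite{Sidak} states that a centred Gaussian measure of an intersection of origin-symmetric slabs is at least the product of the measures of the slabs. We apply it for each realization of the data, and we bound $\gamma(K_l)$ above using $\vol(\B)\le(2\pi e/n_z)^{n_z/2}$. This gives
\[
e^{-S}\le\prod_l\gamma(K_l)\le\prod_l\Bigl(\frac{\varrho_l\sqrt e}{\alpha\sqrt{n_z}}\Bigr)^{n_z},\qquad S=-\sum_{j,l}\ln G\Bigl(\frac{s_{jl}}{\alpha\tau}\Bigr)\ge0 .
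\]
With $C_0=-\int_0^\infty\ln G(x)\,dx<\infty$, we have $\EE S\le C_0n_xt\alpha\tau=C_0n_xn_z$. So with probability at least $1/2$ we have $S\le2C_0n_xn_z$, and then the geometric mean of the $\varrho_l$ is at least $e^{-2C_0-1/2}\alpha\sqrt{n_z}$. The result follows from the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Fixed complexity parameter set}

We now state the main result. For $0<\epsilon\le R$, let $J=\lceil\log_2(R/\epsilon)\rceil+6$ and
\begin{equation}\label{eq:H}
H(\epsilon)=\Biggl\lceil552\,\kappa^2\sum_{j=0}^J(j+1)\Bigl(N_u^2+\frac1{q(2^{j-9}\sigma\epsilon)}\Bigr)\Biggr\rceil .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Theta_t$ be generated by the algorithm of Section~\ref{sec:proposed}, and let Assumptions~\ref{ass:prior}--\ref{ass:tight} hold. Then, for every row $i$, every $\epsilon\in(0,R]$ and all $t\ge0$,
\[
\PP\{\E_i(\Theta_t)>\epsilon\}\le2^{-\lfloor t/H(\epsilon)\rfloor}.
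\]
\end{theorem}

\begin{proof}
Assume $H(\epsilon)<\infty$, since otherwise there is nothing to prove. Put $\ell_\ast=J-4$ and $L_\ast=2^{-\ell_\ast}R$, so that $\epsilon/8<L_\ast\le\epsilon/4$. Let $T$ be the time at which row $i$ completes level $\ell_\ast$. By Proposition~\ref{prop:valid}, $\E_i(\Theta_t)\le\epsilon$ for all $t\ge T$. We show that, whatever the state of the algorithm at time $t$,
\begin{equation}\label{eq:remaining}
\EE_t\max\{T-t,0\}\le H(\epsilon)/2 .
\end{equation}
Markov's inequality then gives $\PP\{T>t+H(\epsilon)\}\le\frac12\PP\{T>t\}$, and the theorem follows by iteration.

\textit{Point estimate.} Let $T_1$ be the first time, no earlier than $t$, at which $\|\hat\theta_{T_1}-\theta^\ast\|\le L_\ast/32$. By (\ref{eq:fejer}), this bound also holds at all later times. Since $\|\hat\theta_t-\theta^\ast\|\le R=2^{J+1}L_\ast/32$, Lemma~\ref{lem:return} gives
\begin{equation}\label{eq:T1}
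\EE_t[T_1-t]\le16\sum_{j=0}^Jh(2^jL_\ast/32).
\end{equation}

\textit{Duration of a trial.} Consider a trial at a level $\ell\le\ell_\ast$ that is in progress at $T_1$ or starts later. It has $L=2^{\ell_\ast-\ell}L_\ast\ge L_\ast$. After each online update the anchor is within $L/16$ of the point estimate, so
\[
\|c-\theta^\ast\|\le L/16+L_\ast/32\le L/8 .
\]
Abandoning the trial can only shorten it, so we may suppose that its probes run to completion. Throughout round $k$, (\ref{eq:fejer}) gives
\[
\|z-\theta^\ast\|\le2^kL+L/8\le2^4\cdot2^kL/8 .
\]
The test in Step 1 succeeds as soon as $\|z-\theta^\ast\|\le2^kL/8$, because then $\|z-c\|\le2^kL/4$. We apply Lemma~\ref{lem:return} with $n=4$, and add one step because each round involves at least one update. From any stopping time during the round, its conditional expected remaining duration is thus at most $1+64h(2^kL/8)\le65h(2^kL/8)$. Summing over the rounds of both probes, the conditional expected duration of the trial after $T_1$ is at most
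\begin{equation}\label{eq:trial}
130\sum_{k=0}^{\ell-1}h(2^{k+\ell_\ast-\ell}L_\ast/8).
\end{equation}

\textit{Number of trials.} Suppose a trial at a level $\ell\le\ell_\ast$ starts at or after $T_1$. Its anchor and all later point estimates are within $L_\ast/32$ of $\theta^\ast$, and hence within $L/16$ of each other. Such a trial is never abandoned. Each level therefore has at most two trials between $T_1$ and $T$. In the sum of (\ref{eq:trial}) over $1\le\ell\le\ell_\ast$, the exponent $k+\ell_\ast-\ell$ takes each value $j\in\{0,\dots,\ell_\ast-1\}$ exactly $j+1$ times. Consequently
\[
\EE_t\max\{T-T_1,0\}\le260\sum_{j=0}^{\ell_\ast-1}(j+1)\,h(2^jL_\ast/8).
\]
Adding (\ref{eq:T1}), and using the monotonicity of $h$ with $L_\ast/32>2^{-8}\epsilon$, we obtain
\[
\EE_t\max\{T-t,0\}\le276\sum_{j=0}^J(j+1)\,h(2^{j-8}\epsilon)\le H(\epsilon)/2,
\]
which is (\ref{eq:remaining}).
\end{proof}

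\begin{corollary}\label{cor:rate}
Let Assumptions~\ref{ass:prior}--\ref{ass:tight} hold. If $q(s)>0$ for all $s>0$, then $\Theta_t\to\{\theta^\ast\}$ with probability 1. If $q(s)\ge\min\{(as)^\nu,q_0\}$ for some $a,q_0>0$ and $\nu\ge1$, then
\begin{equation}\label{eq:Hpoly}
H(\epsilon)\le2208\,\kappa^2\Bigl(\frac{512}{a\sigma\epsilon}\Bigr)^\nu+C\kappa^2\Bigl(N_u^2+\frac1{q_0}\Bigr)\log_2^2\frac{2R}\epsilon
\end{equation}
and, for every row $i$,
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}\ t^{1/\nu}\,\EE\,\E_i(\Theta_t)\le\frac{C\kappa^{2/\nu}}{a\sigma}.
\end{equation}
\end{corollary}

\begin{proof}
If $q>0$, then $\E_i(\Theta_t)$ is nonincreasing and tends to zero in probability, so it tends to zero with probability 1. The intersection of the nested compact sets $\Theta_t$ then lies in $\theta^\ast+\{v:M_\Theta v\le0\}$. This is the single point $\theta^\ast$ because $\Theta_0$ is bounded.

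The bound (\ref{eq:Hpoly}) follows from $1/q(s)\le(as)^{-\nu}+1/q_0$ and $\sum_{j\ge0}(j+1)2^{-j\nu}\le4$. Write its right-hand side as $K_1\epsilon^{-\nu}+K_2\log_2^2(2R/\epsilon)$. Since $0\le\E_i(\Theta_t)\le R$, Theorem~\ref{thm:main} gives
\[
\EE\,\E_i(\Theta_t)\le2\int_0^R\Bigl(2^{-t\epsilon^\nu/(2K_1)}+2^{-t/(2K_2\log_2^2(2R/\epsilon))}\Bigr)d\epsilon .
\]
The integral of the first term is at most $(2K_1/(t\ln2))^{1/\nu}$. Splitting the range at $\epsilon=R/t^2$ shows that the integral of the second term is $o(1/t)$. This proves (\ref{eq:rate}).
\end{proof}

\begin{remark}
Under the assumptions of \cite{LCK} with $p_w(\epsilon)$ of order $\epsilon^\nu$, the bound (\ref{eq:old}) gives the rate $t^{-1/(\nu N_u)}$, whereas Lemma~\ref{lem:q}(a) and (\ref{eq:rate}) give $t^{-1/\nu}$. If the density is bounded below, Lemma~\ref{lem:q}(b) allows $\nu=1$ whatever the shape of $\W$. Because $\Theta_t$ contains the minimal set, this also improves the rate $\tilde O(t^{-2/(n_x+1)})$ of \cite{XL} for a Euclidean ball to $O(1/t)$.
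\end{remark}

\subsection{Inexact disturbance bounds}

Suppose $\W$ overestimates the true disturbance set by at most $\rho$. The limiting error obtained in \cite[Sec.~5.3]{LCK} is $\rho/\sigma$ for the minimal set, but $\kappa\rho/\sigma$ along each facet normal of the fixed complexity set. For the proposed estimator the factor $\kappa$ is replaced by an absolute constant.

\begin{corollary}
Let Assumptions~\ref{ass:prior} and \ref{ass:pe} and the hypothesis of Lemma~\ref{lem:q}(a) hold, with $p_w(\epsilon)>0$ for all $\epsilon>0$. Then, with probability 1, $\lim_{t\to\infty}\E_i(\Theta_t)\le2^{10}\rho/\sigma$ for every row $i$.
\end{corollary}

\begin{proof}
If $\epsilon>2^{10}\rho/\sigma$, then $q(2^{-9}\sigma\epsilon)>0$ by Lemma~\ref{lem:q}(a), so $H(\epsilon)$ is finite. The claim follows from Theorem~\ref{thm:main}, since $\E_i(\Theta_t)$ is nonincreasing and at most $R$.
\end{proof}

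\section{Analytical example}\label{sec:example}

This section shows that (\ref{eq:rate}) is sharp for $\nu=1$, and that a change of update law is needed to achieve it.

Let $p\ge2$ be a power of two. Let $\psi_1,\dots,\psi_p\in\{-1,1\}^p$ be the rows of a Hadamard matrix, so that they are mutually orthogonal and $\sum_j\psi_j\psi_j^\top=pI$. Consider
\[
x_{t+1}=u_t^\top\theta^\ast+w_t,
\]
where $u_t$ cycles through $\psi_1,\dots,\psi_p$ and the $w_t$ are independent and uniform on $\W=[-1,1]$. Take $M_\Theta=[I\ \ {-I}]^\top$, $\Theta_0=[-3,3]^p$ and $\theta^\ast\in[-1,1]^p$. Assumption~\ref{ass:pe} holds with $N_u=\beta=\tau^2=p$, so $\sigma=1$ and $\kappa^2=p$. For $|v|\le2$ we have $\EE\,\dist(w_t+v,\W)^2=|v|^3/6$, so Assumption~\ref{ass:tight} holds with $q(s)=\min\{s,2\}/6$.

Let $\Theta^{\rm b}_t$ be the block recursive estimate of \cite{LCK} with an arbitrary fixed window $N_w$. Thus $\Theta_0^{\rm b}=\Theta_0$, and $\Theta_t^{\rm b}$ is the smallest box containing the intersection of $\Theta^{\rm b}_{t-1}$ with the last $N_w$ unfalsified sets. This update may be made at every step or only periodically.

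\begin{theorem}\label{thm:example}
In this example the following hold for every row $i$.

(a) If $t$ is a positive multiple of $p$, then $\EE\,\E_i(\Gamma_t\cap\Theta_0)=2p/(t+p)$.

(b) The proposed estimator satisfies $\limsup_{t\to\infty}t\,\EE\,\E_i(\Theta_t)\le Cp$.

(c) For every $N_w\geq1$ and $t\ge1$, with probability at least $1/2$,
\[
\E_i(\Theta_t^{\rm b})\ge\frac{(2t)^{-2/(p+2)}}{pN_w}.
\]
\end{theorem}

\begin{proof}
For (a), let $t=np$ and $\xi_j=\psi_j^\top(\theta-\theta^\ast)$. Then $\theta\in\Gamma_t$ if and only if $-\xi_j^-\le\xi_j\le\xi_j^+$ for all $j$, where $\xi_j^\pm$ is the minimum of $1\pm w_l$ over the $n$ times $l$ with $u_l=\psi_j$. Each $\xi_j^\pm$ lies in $[0,2]$ and has mean $2/(n+1)$. Since $\theta-\theta^\ast=p^{-1}\sum_j\xi_j\psi_j$, we have $\Gamma_t\subseteq\Theta_0$. Moreover, $\E_i(\Gamma_t)$ is the average over $j$ of $\xi_j^+$ or $\xi_j^-$, chosen according to the sign of $m_i^\top\psi_j$. Its mean is $2/(n+1)$.

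Part (b) is (\ref{eq:rate}) with $\nu=1$ and $a=1/6$.

For (c), let $k=p/2+1$, $\epsilon=(2t)^{-1/k}/(pN_w)$ and $Q=\theta^\ast+[-\epsilon,\epsilon]^p\subseteq\Theta_0$. Call a time $l$ critical if $|w_l|>1-p\epsilon$, an event of probability $p\epsilon$. If $l$ is not critical, then $Q\subseteq\Delta_{l+1}$.

Consider an update whose window contains at most $p/2$ critical times, and suppose the previous box contains $Q$. Let $S$ index the inputs $\psi_j$ applied at the critical times, so that $|S|\le p/2$. For a coordinate $n$ with unit vector $\mathbf e_n$, set
\[
v=\mathbf e_n-\frac1p\sum_{j\in S}[\psi_j]_n\psi_j .
\]
Then $\psi_j^\top v=0$ for all $j\in S$. Also $[v]_n=1-|S|/p\ge1/2$, and every other element of $v$ has magnitude at most $|S|/p\le1/2$. The two points $\theta^\ast\pm\epsilon v/[v]_n$ therefore lie on opposite facets of $Q$, and they belong to every unfalsified set in the window. Since $n$ is arbitrary, the updated box contains $Q$.

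By induction, $Q\subseteq\Theta_t^{\rm b}$ unless one of at most $t$ windows contains $k$ or more critical times. The probability of this is at most $t\binom{N_w}k(p\epsilon)^k\le t(N_wp\epsilon)^k=1/2$.
\end{proof}

Every guaranteed estimate contains the minimal set, so (a) shows that the factor $\kappa^2/t$ in (\ref{eq:rate}) cannot be improved in general, even with unlimited memory. By (c), the number of samples that the block recursive update needs to reach accuracy $\epsilon$ grows at least as $\epsilon^{-(p+2)/2}$ for any fixed window. The proposed estimator needs $O(p/\epsilon)$ samples as $\epsilon\to0$.

\section{Conclusions}

A parameter set with fixed facet normals can be updated with fixed memory and still converge at the rate $1/t$ of the minimal set. The proposed sets are nested and contain the true parameter vector for every admissible disturbance sequence, as robust adaptive MPC requires. The usual block recursive update does not achieve this rate in general.

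The absolute constants in (\ref{eq:H}) are large and have not been optimized, so for short data records the combination in Remark~\ref{rem:combine} is advisable. The factor $\kappa^2$ is optimal in the worst case, but Theorem~\ref{thm:min} shows that the minimal set can be much less sensitive to poor conditioning, and it remains open whether an adaptive choice of metric can close this gap. We have also assumed exact state measurements and have taken the PE condition as given. Extensions to noisy measurements, and to controllers that trade excitation against performance, are left for future work.

\end{document}
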